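\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Si}{\mathbb{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp ramification estimates]{Sharp ramification estimates for the hyperbolic Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

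\begin{abstract}
We show that Kawakami's bound for the totally ramified value number of the hyperbolic Gauss map is attained by algebraic constant mean curvature one surfaces in hyperbolic three-space of every genus and every number of ends greater than two. One of our surfaces has the value $8/3$. We lower the bound in several cases, and prove that $8/3$ is the exact maximum for genus zero with at most five ends. We also solve the Osserman problem in de Sitter three-space: the hyperbolic Gauss map of a complete constant mean curvature one face of any positive genus can omit three values.
\end{abstract}

\maketitle

\section*{Introduction}
By Bryant's representation (\cite{Br}, \cite{UY1}), the hyperbolic Gauss map $G$ of a surface of constant mean curvature one (CMC-$1$) in $\Hy^3$ is meromorphic. Let $D_G$ be the number of its exceptional values and $\nu_G$ its totally ramified value number. For non-flat complete surfaces, Yu \cite{Yu} proved $D_G\le 4$. Collin, Hauswirth and Rosenberg \cite{CHR2} proved $D_G\le3$ when the total curvature is finite. Following the Euclidean estimate of \cite{KKM}, Kawakami \cite{Ka} showed that an algebraic CMC-$1$ surface of genus $\gamma$ with $k$ ends and $\deg G=d$ satisfies
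\[
D_G\le \nu_G\le 2+\frac{2\gamma-2+k}{d}<4 .
\]
He obtained the same estimate for complete CMC-$1$ faces with regular ends in de Sitter space $\Si^3_1$. In both spaces, his examples of equality have genus zero, at most two ends and $\nu_G\le2$. In the first case where the bound exceeds $2$, namely $(\gamma,k,d)=(0,3,2)$, he proved that it is not attained in $\Hy^3$. We know of no algebraic CMC-$1$ surface in the literature that has been shown to have $\nu_G>2$.

For complete minimal surfaces of finite total curvature in $\R^3$, the largest value recorded so far is $5/2$; see Kawakami \cite{Ka0}, Kawakami and Watanabe \cite{KW}, and Matsumoto \cite{Ma}. In each of the three spaces, the question whether three values can be omitted is called the Osserman problem. The preprint \cite{JM} announces a negative answer in $\R^3$, although \cite{KW} and \cite{Ma} treat that problem as open. Following \cite{JM}, the preprint \cite{AJ} announces negative answers in $\Hy^3$ and $\Si^3_1$. We shall disprove the assertion about $\Si^3_1$, and we use neither preprint.

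The purpose of this paper is to determine how far Kawakami's estimate is sharp beyond the value $2$, and to improve it in cases where it is not. Section~1 collects the facts on the period problem that we need. In Section~2, we show that the estimate is attained for every topological type with $k\ge3$, and that the value $\nu_G=8/3$ occurs in every genus (Theorem~\ref{main}). We then prove that $8/3$ is the exact maximum among surfaces of genus zero with at most five ends or genus one with at most two ends (Theorem~\ref{upper}). For these two classes the estimate above gives only $11/4$ and $3$. We also prove that $D_G\le2$ whenever $d\le4$ (Theorem~\ref{degree}). For comparison, we point out that a classical minimal surface in $\R^3$ has totally ramified value number $3$, contrary to a conjecture in \cite{KKM0} (Proposition~\ref{HM}). In Section~3, we construct complete CMC-$1$ faces with $D_G=3$ (Theorem~\ref{face}). This settles the Osserman problem in $\Si^3_1$ for every genus (Corollary~\ref{facecor}). We have not been able to settle it in $\Hy^3$, nor to find the supremum of $\nu_G$ over all topological types.

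\section{Preliminaries}
We identify Lorentz--Minkowski $4$-space with the Hermitian $2\times2$ matrices, with quadratic form $-\det$. Then $\Hy^3=\{aa^*\mid a\in SL(2,\C)\}$. A CMC-$1$ immersion $f\colon M\to\Hy^3$ has the form $f=FF^*$, where $F$ is a holomorphic null immersion of the universal cover of $M$ into $SL(2,\C)$. Suppose that $f$ is non-flat, so that $G$ is nonconstant, and let $Q$ be the Hopf differential. Then
\begin{equation}\label{ODE}
dF=\begin{pmatrix}G&-G^2\\ 1&-G\end{pmatrix}\varphi\,F,\qquad \varphi:=\frac{Q}{dG}.
\end{equation}
The pair $(G,-\varphi)$ is the dual Weierstrass data of \cite{UY2}. The surface is called \emph{algebraic} if it is complete and the dual metric $(1+|G|^2)^2|\varphi|^2$ has finite total curvature. In that case $M=\overline M_\gamma\setminus\{p_1,\dots,p_k\}$ for a closed Riemann surface $\overline M_\gamma$ of genus $\gamma$, and $G$ and $Q$ are meromorphic on $\overline M_\gamma$. The dual total absolute curvature is $4\pi d$, where $d=\deg G$.

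\begin{definition}
Let $G$ be a nonconstant meromorphic function and $Q\not\equiv0$ a meromorphic $2$-differential on $\overline M_\gamma$. Let $m(p)$ be the multiplicity of $G$ at $p$, and put
\[
n(p)=m(p)-1-\ord_pQ .
\]
We call $(G,Q)$ \emph{admissible} on $M=\overline M_\gamma\setminus\{p_1,\dots,p_k\}$ if $n=0$ on $M$ and $n(p_j)>0$ for all $j$.
\end{definition}

If $G(p)\ne\infty$, then $n(p)$ is the order of the pole of $\varphi$ at $p$. Admissibility means that the dual metric is nondegenerate and complete. It implies that $\varphi$, $G\varphi$ and $G^2\varphi$ are holomorphic on $M$. We use the following known facts; see also \cite[Section~2]{RUY}.

\begin{theorem}[\cite{Br}, \cite{UY1}, \cite{UY2}, \cite{Yu}, \cite{CHR1}]\label{known}
A pair $(G,Q)$ comes from a non-flat algebraic CMC-$1$ surface $f\colon M\to\Hy^3$ if and only if it is admissible and the monodromy group of \eqref{ODE} is conjugate to a subgroup of $SU(2)$. In this case $n(p_j)\ge2$ for all $j$, and
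\begin{equation}\label{Oss}
d=\gamma-1+\frac12\sum_{j=1}^k n(p_j)\ge\gamma-1+k .
\end{equation}
Equality holds if and only if all ends are embedded.
\end{theorem}

We call such a monodromy group \emph{unitarizable}. An isometry $F\mapsto aF$ changes $G$ by an arbitrary M\"obius transformation, and preserves $Q$ and the monodromy.

For a column ${}^t(x,y)$ of $F$, put $\rho=x-Gy$. Then \eqref{ODE} is equivalent to
\begin{equation}\label{system}
dy=\rho\,\varphi,\qquad d\rho=-y\,dG .
\end{equation}
Writing $\varphi=h\,dz$ and $Q=q\,dz^2$, we obtain
\begin{equation}\label{scalar}
y''-\frac{h'}{h}\,y'+q\,y=0 .
\end{equation}
By \eqref{system}, either of $y$ and $\rho$ determines the column. In particular \eqref{scalar} has the same monodromy as \eqref{ODE}.

The next lemma is a form of the log-term computations of \cite{UY1} and \cite[Appendix~A]{RUY}.

\begin{lemma}\label{local}
Let $p$ be an end of a non-flat algebraic CMC-$1$ surface, with $n(p)=2$ and $G(p)\ne\infty$.
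\begin{enumerate}
\item[(i)] If $m(p)=1$, then $\Res_p(G-G(p))\varphi$ is real and nonzero.
\item[(ii)] If $m(p)=2$, then $\Res_p\varphi\ne0$.
\item[(iii)] If $m(p)\ge3$, then $\Res_p\varphi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a coordinate $t$ with $G-G(p)=t^m$, and write $\varphi=(at^{-2}+bt^{-1}+\cdots)\,dt$ with $a\neq0$. Equation \eqref{scalar} becomes
\[
y''+\Bigl(\frac2t-\frac ba+O(t)\Bigr)y'+\bigl(ma\,t^{m-3}+O(t^{m-2})\bigr)y=0 .
\]
For $m=1$, the exponents are $(-1\pm\sqrt{1-4a})/2$. They are real by unitarizability, so $a$ is real.

For $m\ge2$, the exponents are $-1$ and $0$. The local monodromy is unipotent and unitarizable, hence trivial. So there is a meromorphic solution $y=t^{-1}+\cdots$. The coefficient of $t^{-2}$ in the equation gives $b=-2a^2$ if $m=2$, and $b=0$ if $m\ge3$.
\end{proof}

We also need a standard criterion for two generators.

\begin{lemma}\label{traces}
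Let $A,B\in SL(2,\C)$ satisfy $\trace A=\trace B=2\cos r$ and $\trace AB=2\cos t$, where $0<t<2r<\pi$. Then $A$ and $B$ generate a unitarizable group.
\end{lemma}
\begin{proof}
Regard $SU(2)$ as the unit quaternions. For unit imaginary quaternions $u\ne\pm v$, the pair $A_0=\cos r+u\sin r$, $B_0=\cos r+v\sin r$ is irreducible. The number $\frac12\trace A_0B_0=\cos^2r-\langle u,v\rangle\sin^2r$ takes every value in $(\cos 2r,1)$, and in particular the value $\cos t$. Any pair with the same three traces as an irreducible pair is conjugate to it.
\end{proof}

The following pair is used in both of the later sections.

\begin{example}\label{Fermat}
Let $E$ be the projective cubic $s^3+c^3=1$. Uniformize it as $\C/\Lambda_0$ by $z=\int ds/c^2$, with $z=0$ at $(s,c)=(1,0)$. Then $s'=c^2$ and $c'=-s^2$. The function $P=s/c^2$ has a pole at $0$ and satisfies
\[
P'=1+2s^3/c^3,\qquad (P')^2=4P^3+1 .
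\]
Hence $P$ is the Weierstrass function $\wp$ of a hexagonal lattice $\Lambda$ which is invariant under complex conjugation. The poles of $P$ are the zeros of $c$. So $\Lambda/\Lambda_0$ consists of the three points of $E$ at which $s^3=1$. For $\theta\ne0$, put
\begin{equation}\label{Fermatdata}
M=(\C\setminus\Lambda)/\Lambda_0,\qquad G=s,\qquad Q=\theta\,dz^2 .
\end{equation}
This pair is admissible, with $d=3$ and with $m=3$, $n=2$ at each end. The map $G$ omits exactly the three cube roots of unity.

By \eqref{system}, we have $(\rho'/c^2)'=-\theta\rho/c^2$. Since $c''/c-2(c'/c)^2=-2\wp$, the substitution $\rho=cu$ gives the Lam\'e equation
\begin{equation}\label{Lame}
u''=(2\wp(z)-\theta)\,u .
\end{equation}
Let $\sigma$ and $\zeta$ be the Weierstrass functions of $\Lambda$, and put $\eta(\lambda)=\zeta(z+\lambda)-\zeta(z)$ for $\lambda\in\Lambda$. Choose $a$ with $\wp(a)=-\theta$. Hermite's solutions of \eqref{Lame} (see \cite[Chapter~XXIII]{WW}) are $u_a$ and $u_{-a}$, where
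\[
u_a(z)=e^{\zeta(a)z}\,\frac{\sigma(z-a)}{\sigma(z)} .
\]
They are independent if $2a\notin\Lambda$, and for $\lambda\in\Lambda$ they satisfy
\begin{equation}\label{mult}
u_{\pm a}(z+\lambda)=e^{\pm\chi_a(\lambda)}u_{\pm a}(z),\qquad \chi_a(\lambda)=\lambda\zeta(a)-a\eta(\lambda).
\end{equation}
\end{example}

\section{Sharp ramification estimates for algebraic CMC-$1$ surfaces}
For $b\in\widehat\C=\C\cup\{\infty\}$, let $\nu(b)$ be the least multiplicity of $G$ at a point of $M$ over $b$. We put $\nu(b)=\infty$ if $b$ is omitted. The \emph{totally ramified value number} is
\[
\nu_G=\sum_{b\in\widehat\C}\Bigl(1-\frac1{\nu(b)}\Bigr).
\]
Our starting point is the following estimate.

\begin{theorem}[{Kawakami \cite[Theorem~2.3]{Ka}}]
A non-flat algebraic CMC-$1$ surface satisfies
\begin{equation}\label{Kaw}
D_G\le\nu_G\le2+\frac2R,\qquad \frac1R=\frac{\gamma-1+k/2}{d}<1 .
\end{equation}
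\end{theorem}

The next two theorems are the main results of this section.

\begin{theorem}\label{main}
Let $\gamma\ge0$.
\begin{enumerate}
\item[(i)] For every $k\ge3$, there is an algebraic CMC-$1$ surface of genus $\gamma$ with $k$ ends such that $\nu_G=2+2/R=7/3$.
\item[(ii)] For every even $k\ge4$, there is an algebraic CMC-$1$ surface of genus $\gamma$ with $k$ ends such that $D_G=2$ and $\nu_G=2+2/R=8/3$. For $(\gamma,k)=(0,4)$, all its ends are embedded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{upper}
For non-flat algebraic CMC-$1$ surfaces, the following hold.
\begin{enumerate}
\item[(i)] If $(\gamma,k)=(0,3)$, then $\nu_G\le7/3$.
\item[(ii)] If $\gamma=0$ and $k\le5$, or if $\gamma=1$ and $k\le2$, then $\nu_G\le8/3$.
\item[(iii)] If all ends are embedded and $D_G\le1$, then $\nu_G<2+2/R$.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} cannot be lowered.
\end{theorem}

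The surfaces in Theorem~\ref{main} are finite covers of two surfaces of genus zero. For the first one we follow the method of \cite[Proposition~2.2]{RUY}, in which all but two of the singular points are made apparent.

\begin{proposition}\label{four}
There is an algebraic CMC-$1$ surface defined on $M=\widehat\C\setminus\{\pm1,\pm2\}$ with
\[
G=z^3-3z,\qquad Q=\frac{-6\,dz^2}{(z^2-1)(z^2-4)^2}.
\]
Its four ends are embedded, $D_G=2$, and $\nu_G=2+2/R=8/3$.
\end{proposition}
\begin{proof}
We have $G-2=(z+1)^2(z-2)$ and $G+2=(z-1)^2(z+2)$. So $G$ omits $\pm2$. Its only branch point in $M$ is $\infty$, where $m=3$ and $\ord Q=2$. Thus the pair is admissible, with $n=2$ at every end, and $\nu_G=2+2/3$.

It remains to solve the period problem. Put $\Pi=(z^2-1)(z^2-4)$, so that $\varphi=-2\,dz/\Pi^2$. The substitution $u=\Pi y$ turns \eqref{scalar} into $u''=(\Pi''/\Pi-q)u$. Since
\[
(12z^2-10)(z^2-4)+6=(z^2-1)(12z^2-46),
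\]
this equation is
\[
u''=\frac{12z^2-46}{(z^2-4)^2}\,u .
\]
It is regular at $\pm1$. At $\infty$ it has a regular singularity, with leading powers $z^4$ and $z^{-3}$. The coefficient is even and the exponents differ by an odd integer. Hence there are two Frobenius solutions of the forms $z^4\sum_{j\ge0} b_jz^{-2j}$ and $z^{-3}\sum_{j\ge0} c_jz^{-2j}$, and the monodromy at $\infty$ is trivial.

The monodromy group is therefore generated by the loop around $z=2$. The exponents there solve $\lambda(\lambda-1)=1/8$, so $\lambda=(1\pm\sqrt{3/2})/2$. The generator has two distinct eigenvalues of modulus one, and is conjugate to an element of $SU(2)$. Theorem~\ref{known} completes the proof.
\end{proof}

\begin{proposition}\label{three}
For every $\theta<0$ sufficiently close to $0$, there is an algebraic CMC-$1$ surface defined on $M=\C\setminus\{\pm1\}$ with
\[
G=\frac{z(z^2-9)}{z^2-1},\qquad Q=\theta\,\frac{(z^2+3)^2}{(z^2-1)^2}\,dz^2 .
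\]
It satisfies $\nu_G=2+2/R=7/3$.
\end{proposition}
\begin{proof}
We have $G'=(z^2+3)^2/(z^2-1)^2$, so $\varphi=\theta\,dz$. The pair is admissible, with $n(\pm1)=2$ and $n(\infty)=4$. The map $G$ has degree $3$, omits $\infty$, and has multiplicity $3$ at $\pm\sqrt3\,i$. Thus $\nu_G=1+2/3+2/3$.

Equation \eqref{scalar} is $y''+\theta G'y=0$. Its exponents at each of $\pm1$ are $\alpha$ and $1-\alpha$, where $\alpha(1-\alpha)=4\theta$. We take
\[
\alpha=4\theta+16\theta^2+O(\theta^3).
\]
Choose generators $A$ and $B$ of the monodromy around $1$ and $-1$ so that $AB$ corresponds to a large circle. Both $A$ and $B$ have trace $2\cos2\pi\alpha$.

To compute $\trace AB$, put $w=zy'/y$. The equation becomes
\begin{equation}\label{Riccati}
w-zw'=\theta z^2G'+w^2 .
\end{equation}
Let $\mathcal A$ be the Banach algebra of even Laurent series $\sum c_jz^j$ with real coefficients and $\sum|c_j|(2^j+3^j)<\infty$. It contains
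\[
z^2G'=z^2+8+24z^{-2}+\cdots .
\]
The operator $L(z^j)=z^j/(1-j)$ is bounded on $\mathcal A$, because $j$ is even. By the implicit function theorem, the equation $w=L(\theta z^2G'+w^2)$ has a solution for small real $\theta$, with
\[
w=\theta w_1+\theta^2L(w_1^2)+O(\theta^3),\qquad w_1=-z^2+8+8z^{-2}+\cdots .
\]
This function solves \eqref{Riccati} on $2<|z|<3$. The constant term of $w_1^2$ is $64-16=48$. So the constant term of $w$ is the real number
\[
\beta=8\theta+48\theta^2+O(\theta^3).
\]
The solution $y=\exp\int w\,dz/z$ is multiplied by $e^{2\pi i\beta}$ along the circle, and hence $\trace AB=2\cos2\pi\beta$.

Now $\beta-2\alpha=16\theta^2+O(\theta^3)$. For small $\theta<0$, we get $-1/2<2\alpha<\beta<0$. Lemma~\ref{traces} applies with $r=2\pi|\alpha|$ and $t=2\pi|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We pass to coverings, a device used for minimal surfaces in \cite{MS}. The composition of an algebraic CMC-$1$ surface with a connected unbranched $N$-sheeted covering of $M$ is again algebraic. The numbers $\nu(b)$ do not change, while $d$ and $2\gamma-2+k$ are both multiplied by $N$. Thus $D_G$, $\nu_G$ and $R$ are preserved.

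For (i), put $N=2\gamma-2+k$, so that $N\ge2\gamma+1$. Let $\tau_1=(1\ 2\ \cdots\ N)$ and $\tau_2=(1\ 2\ \cdots\ 2\gamma+1)$. The product $\tau_1\tau_2$ is the $N$-cycle
\[
(1,3,\dots,2\gamma+1,\ 2,4,\dots,2\gamma,\ 2\gamma+2,2\gamma+3,\dots,N).
\]
Cover the surface of Proposition~\ref{three} with permutations $\tau_1,\tau_2,(\tau_1\tau_2)^{-1}$ around the ends. The cover is connected, has $1+(N-2\gamma)+1=k$ ends, and has Euler characteristic $-N$. So its genus is $\gamma$.

For (ii), put $N=\gamma-1+k/2$. Let $\tau_1$ be an $N$-cycle, and let $\tau_2$ have $k/2-1$ cycles, counting fixed points. Cover the surface of Proposition~\ref{four} with permutations $\tau_1,\tau_1^{-1},\tau_2,\tau_2^{-1}$. The cover is connected, and has $k$ ends and Euler characteristic $-2N$. So its genus is $\gamma$.
\end{proof}

We turn to the upper bounds. We first keep track of the ends in the Riemann--Hurwitz count behind \eqref{Kaw}.

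\begin{lemma}\label{count}
We have
\[
\nu_G\le2+\frac2R-\frac1d\sum_{j=1}^k\frac{m(p_j)}{\nu(G(p_j))}.
\]
If $\nu_G=2+2/R$, then every $G(p_j)$ is an omitted value, and $m(p)=\nu(G(p))$ for all $p\in M$.
\end{lemma}
\begin{proof}
Let $N(b)$ be the number of points of $M$ over $b$. The Riemann--Hurwitz formula gives $\sum_b(d-N(b))=2d+2\gamma-2+k$. On the other hand,
\[
N(b)\le\frac1{\nu(b)}\Bigl(d-\sum_{G(p_j)=b}m(p_j)\Bigr),
\]
with equality only if all points of $M$ over $b$ have multiplicity $\nu(b)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{onepoint}
If all ends of a non-flat algebraic CMC-$1$ surface are embedded, then $G(p_1),\dots,G(p_k)$ are not all equal.
\end{lemma}
\begin{proof}
Suppose that $G(p_j)=\infty$ for all $j$, and put $r_j=\Res_{p_j}G\varphi$. Then $\sum r_j=0$. Choose a coordinate $t$ at $p_j$ with $G=t^{-m}$. Since $n(p_j)=2$, the form $\varphi$ has order $2m-2$ and $Q$ has order $m-3$.

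If $m=1$, the exponents of \eqref{scalar} are $(1\pm\mu_j)/2$, where $\mu_j^2=1+4r_j$. They are real and distinct by unitarizability, so we may take $\mu_j>0$. If $m\ge2$, then $r_j=0$ and the exponents are $0$ and $2m-1$; in this case we put $\mu_j=1$. Thus $\sum\mu_j^2=k$, and so $\sum\mu_j\le k$.

Let $(y_1,y_2)$ be the second row of $F$. The function $v=\log(|y_1|^2+|y_2|^2)$ is single-valued, smooth and subharmonic on $M$. It is not harmonic, because $y_1$ and $y_2$ are linearly independent. Near $p_j$ we have $v=(1-\mu_j)\log|t|+O(1)$. The circular means of $v$ are convex in $\log|t|$, so their slopes tend to $1-\mu_j$. Green's formula gives
\[
0<\int_M\Delta v\,dA=2\pi\sum_{j=1}^k(\mu_j-1)\le0,
\]
a contradiction.
\end{proof}

The first case of the next lemma is \cite[Proposition~2.5]{Ka}. It comes out of the same argument as the second.

\begin{lemma}\label{strict}
If $(\gamma,k,d)$ is $(0,3,2)$, $(0,5,4)$ or $(1,2,2)$, then $\nu_G<2+2/R$.
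\end{lemma}
\begin{proof}
In each case \eqref{Oss} gives $n(p_j)=2$ for all $j$. Suppose that $\nu_G=2+2/R$. By Lemmas~\ref{count} and~\ref{onepoint}, the ends are exactly the points over the omitted values, and $D_G\ge2$.

Let $(\gamma,k,d)=(1,2,2)$. We may assume that $G$ has a double zero at $p_1$ and a double pole at $p_2$. Then $G\varphi$ has no zeros or poles, so $\varphi=dz/G$ for a flat coordinate $z$ centered at $p_1$. An elliptic function of degree two is even about each of its branch points. Hence $\Res_{p_1}\varphi=0$, contrary to Lemma~\ref{local}\,(ii).

Let $\gamma=0$. Then $\nu_G=3-1/d$, so $D_G=2$. Every other totally ramified value contributes at least $1/2$. So there is exactly one, and its multiplicity is $d$. We may therefore assume that $G$ is a polynomial omitting $\pm1$. By Lemma~\ref{count}, all its finite critical points are ends. Hence $\Pi=(G^2-1)/G'$ is a polynomial whose zeros are simple and are precisely the ends. It follows that $\varphi=\kappa\,dz/\Pi^2$ for a constant $\kappa\ne0$. Lemma~\ref{local} now imposes two restrictions.
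\begin{enumerate}
\item[(a)] $G$ is not even about an end with $m=2$, since $\varphi$ would have no residue there.
\item[(b)] The values of $G'$ at any two ends with $m=1$ have a real ratio, since $\Res_p(G-G(p))\varphi=\kappa G'(p)/4$ at such an end.
\end{enumerate}
Restriction (a) excludes $d=2$. For $d=4$ there are three cases, up to an affine change of $z$ and the sign of $G$.

If $G'$ has a triple zero, then $G=2z^4-1$. The ends $1$ and $i$ violate (b).

If $G'$ has a double zero and a simple zero, their critical values differ, since $3+2>4$. So $G=2z^3(4-3z)-1$, and $G'=24z^2(1-z)$. The points $4/3$ and $(-1+\sqrt2\,i)/3$ are ends with $m=1$. At these points $z^2(1-z)$ equals $-16/27$ and $-(8+7\sqrt2\,i)/27$, which violates (b).

If $G'$ has three simple zeros, two of them have the same critical value. So $G-1$ or $G+1$ is the square of a quadratic polynomial. Then $G$ is even about the third critical point, which violates (a).
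\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Assertion (iii) follows from Lemmas~\ref{count} and~\ref{onepoint}. For the others we use \eqref{Oss}, \eqref{Kaw} and Lemma~\ref{strict}. Note that $2\nu_G\in\Z$ if $d=2$, and $12\nu_G\in\Z$ if $d=4$.

Let $\gamma=0$. If $k\le2$, then $\nu_G\le2$. If $k=3$, then either $d\ge3$ and $\nu_G\le7/3$, or $d=2$ and $\nu_G<5/2$, which forces $\nu_G\le2$. If $k=4$, then $d\ge3$ and $\nu_G\le8/3$. If $k=5$, then either $d\ge5$ and $\nu_G\le13/5$, or $d=4$ and $\nu_G<11/4$, which forces $\nu_G\le8/3$.

Let $\gamma=1$, so that $d\ge2$. If $k=1$, then $\nu_G\le5/2$. If $k=2$, then either $d\ge3$ and $\nu_G\le8/3$, or $d=2$ and $\nu_G<3$, which forces $\nu_G\le5/2$.

Propositions~\ref{three} and~\ref{four} show that the constants are attained.
\end{proof}

Next we consider the Osserman problem in $\Hy^3$. By \cite[Corollary~2.6]{Ka}, a surface with $D_G=3$ has positive genus, and all its ends are embedded if $\gamma=1$. These conditions allow $d=3$ and $d=4$. We exclude both degrees, in analogy with the results of Weitsman and Xavier \cite{WX} and Fang \cite{Fa} in $\R^3$.

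\begin{theorem}\label{degree}
A non-flat algebraic CMC-$1$ surface with dual total absolute curvature at most $16\pi$ satisfies $D_G\le2$.
\end{theorem}

We need a theorem of Lin and Wang \cite[Theorem~1.3 and Section~2]{LW} on the critical points of the Green function of a torus. Extend $\eta$ to an $\R$-linear map on $\C$. Their result states that, for a hexagonal lattice, the only solutions of $\zeta(a)=\eta(a)$ are the half periods and the zeros of $\wp$.

\begin{lemma}\label{nonunitary}
The monodromy of the pair \eqref{Fermatdata} is not unitarizable on $(\C\setminus\Lambda)/\Lambda'$ for any sublattice $\Lambda'\subset\Lambda_0$ of finite index.
\end{lemma}
\begin{proof}
Suppose first that $2a\in\Lambda$. Then $u_a^2$ is a constant multiple of $\wp(z)-\wp(a)$, so $u_a^{-2}$ is a constant multiple of $\wp(z+a)-\wp(a)$. By reduction of order, a second solution of \eqref{Lame} is
\[
u_a(z)\bigl(\zeta(z+a)+\wp(a)z\bigr).
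\]
By the Legendre relation, $\eta(\lambda)+\wp(a)\lambda\ne0$ for some $\lambda\in\Lambda'$. The monodromy along this $\lambda$ is not diagonalizable.

Suppose next that $2a\notin\Lambda$ and that the monodromy is unitarizable. Then $\re\chi_a=0$ on $\Lambda'$, by \eqref{mult}. The Legendre relation gives $\lambda\eta(a)-a\eta(\lambda)\in i\R$. Hence $\re\bigl(\lambda(\zeta(a)-\eta(a))\bigr)=0$ for all $\lambda\in\Lambda'$, that is, $\zeta(a)=\eta(a)$. The theorem of Lin and Wang gives $\theta=-\wp(a)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
Suppose that $d\le4$ and that $G$ omits three values $a_1,a_2,a_3$, which we may take in $\C$. Put
\[
\Psi=\frac{(dG)^3}{\prod_i(G-a_i)^2},\qquad \xi=\frac{\Psi}{Q}.
\]
The order of $\Psi$ is $m-3$ at points over the $a_i$, and $3(m-1)$ elsewhere. So the $1$-form $\xi$ has order $n-2$ over the $a_i$, and $2(m-1)+n$ elsewhere. In particular $\xi$ is holomorphic, and $\gamma\ge1$. Since $k\ge3$, inequality \eqref{Oss} leaves only $(\gamma,d)=(2,4)$, $(1,3)$ and $(1,4)$.

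Let $(\gamma,d)=(2,4)$. Then $k=3$, and $m=4$, $n=2$ at each end. The total branching order is $10$, so $G$ has one further branch point $e\in M$, which is simple. The divisor of $\xi$ is $2e$, so $e$ is a Weierstrass point. The differential $Q$ is holomorphic and has a simple zero at $e$. This is impossible, because in genus two every holomorphic $2$-differential is invariant under the hyperelliptic involution, and so has even order at $e$.

Let $\gamma=1$. Then $\xi$ has no zeros. Hence the ends are exactly the points over the $a_i$, they all have $n=2$, and $G$ is unbranched on $M$. By \eqref{Oss}, $k=d$.

If $d=3$, every end has $m=3$. Take the $a_i$ to be the cube roots of unity. Neither $\Psi$ nor $Q$ has zeros or poles. So in a suitable flat coordinate, $(G')^3=(1-G^3)^2$ and $Q=\theta\,dz^2$. The function $c=(1-G^3)/G'$ satisfies $G^3+c^3=1$ and $G'=c^2$. Thus $(G,Q)$ is the pair \eqref{Fermatdata}, contrary to Lemma~\ref{nonunitary}.

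If $d=4$, we may assume that the omitted values are $1$, $-1$ and $0$, with a single end of multiplicity $4$ over each of $\pm1$. The multiplicities over $0$ are $(3,1)$ or $(2,2)$. In the first case, Lemma~\ref{local} shows that $G\varphi$ has a nonzero residue at exactly one point, which is impossible. In the second case, $(dG)^4/(G^2(1-G^2)^3)$ has no zeros or poles, so it is a constant multiple of $\xi^4$. Write $G=t^2$ at an end over $0$. Up to constant factors,
\[
\xi=(1-t^4)^{-3/4}\,dt,\qquad \varphi=\frac{\Psi}{\xi\,dG}=t^{-2}(1-t^4)^{-5/4}\,dt .
\]
So $\varphi$ has no residue there, contrary to Lemma~\ref{local}\,(ii).
\end{proof}

\begin{remark}
Kawakami asked whether his bound $D_G\le2$ for genus one surfaces with a non-embedded end \cite[Corollary~2.6\,(iii)]{Ka} is sharp. The double cover in Theorem~\ref{main}\,(ii) with $(\gamma,k,d)=(1,4,6)$ attains it. We do not know whether $D_G=3$ occurs in $\Hy^3$ with $d\ge5$, or whether $\nu_G$ can exceed $8/3$ there.
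\end{remark}

We close this section with a comparison. Kawakami, Kobayashi and Miyaoka \cite[Section~1]{KKM0} conjectured that there is a constant $\kappa<3$ with $\nu_g\le\kappa$ for the Gauss map $g$ of every non-flat complete minimal surface of finite total curvature in $\R^3$. This would answer the Osserman problem there in the negative. The following observation, which seems to have gone unnoticed, disproves the conjecture.

\begin{proposition}\label{HM}
The Costa--Hoffman--Meeks surface of genus two has $\nu_g=3$.
\end{proposition}
\begin{proof}
By \cite{HM}, this surface is defined on the closed Riemann surface $w^3=z^2(z^2-1)$, punctured at $(z,w)=(\pm1,0)$ and at the point over $z=\infty$. Its Gauss map is a constant multiple of $1/w$, so it suffices to study $w$.

On the punctured surface, $w$ omits $\infty$. It takes the value $0$ only at $(0,0)$, with multiplicity $2$. Moreover,
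\[
w^3+\tfrac14=\bigl(z^2-\tfrac12\bigr)^2 .
\]
So each of the three cube roots of $-1/4$ is taken only at two points of multiplicity $2$. There are no other branch points. Hence $\nu_g=1+\frac12+\frac32=3$.
\end{proof}

\section{The Osserman problem for complete CMC-$1$ faces in de Sitter $3$-space}
We recall what we need from \cite{Fu} and \cite{FRUYY}. Put
\[
e_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
De Sitter $3$-space is $\Si^3_1=\{ae_3a^*\mid a\in SL(2,\C)\}$. By Fujimori's representation \cite[Theorem~1.9]{Fu}, the \emph{CMC-$1$ faces} $f\colon M\to\Si^3_1$ are the maps $f=Fe_3F^*$ for which $ds^2=-\det(df)$ does not vanish identically, where $F$ is a holomorphic null immersion of the universal cover of $M$ into $SL(2,\C)$. Such a map is a spacelike CMC-$1$ immersion wherever $ds^2$ is nondegenerate. Its hyperbolic Gauss map is $G=dF_{11}/dF_{21}$.

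The face is \emph{complete} if $ds^2+T$ is a complete Riemannian metric for some compactly supported symmetric $2$-tensor $T$. In that case $M=\overline M_\gamma\setminus\{p_1,\dots,p_k\}$. An end is \emph{regular} if $G$ is meromorphic there. If all ends are regular, then $d\ge\gamma-1+k$, with equality exactly when all ends are properly embedded \cite[Theorem~II]{FRUYY}. From this Kawakami deduced \eqref{Kaw} for non-flat complete faces with regular ends, and $D_G\le3$ for all non-flat complete faces \cite[Proposition~3.5 and Corollary~3.6]{Ka}.

Since $e_2=Ke_3K^*$ for some $K\in SU(2)$, we may equally write faces as $Fe_2F^*$. Replacing $F$ by $FK$ does not change $G$. In this form, the period problem is solved whenever the monodromy lies in $SL(2,\R)$. The pair of Example~\ref{Fermat} fails in $\Hy^3$, but it meets this condition for infinitely many $\theta$.

\begin{theorem}\label{face}
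For infinitely many real $\theta$, the pair \eqref{Fermatdata} defines through \eqref{ODE} a complete CMC-$1$ face of genus one with three regular, properly embedded ends. It satisfies
\[
D_G=\nu_G=2+\frac2R=3 .
\]
\end{theorem}
\begin{proof}
We first choose $\theta$. Since $\Lambda$ is invariant under conjugation, it has a basis $\lambda_1,\lambda_2$ with $\lambda_1>0$ and $\im\lambda_2>0$. The function $\zeta$ is real on the real axis, and so $\eta(\lambda_1)$ is real. For $0<a<\lambda_1/2$, the number $\chi_a(\lambda_1)$ is therefore real. The function
\[
\im\chi_a(\lambda_2)=\zeta(a)\im\lambda_2-a\im\eta(\lambda_2)
\]
is continuous in $a$ and tends to $+\infty$ as $a\to0$. Hence it lies in $2\pi\Z$ for a sequence of values of $a$ tending to $0$. Along this sequence $\theta=-\wp(a)$ tends to $-\infty$. Fix such an $a$ with $\theta\ne0$. Then $2a\notin\Lambda$, and $e^{\chi_a(\lambda)}$ is real for all $\lambda\in\Lambda$.

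Put $u_1=\kappa u_a$ and $u_2=i\kappa u_{-a}$. Let $F$ be the solution of \eqref{ODE} on $\C\setminus\Lambda$ whose columns correspond to $\rho_j=cu_j$ under \eqref{system}. Its determinant is a nonzero constant, and we choose $\kappa$ so that $\det F=1$. Since the pair is admissible, $F$ is a holomorphic null immersion. By \eqref{mult},
\[
F(z+\lambda)=F(z)\begin{pmatrix}e^{\chi_a(\lambda)}&0\\0&e^{-\chi_a(\lambda)}\end{pmatrix}\qquad(\lambda\in\Lambda_0).
\]
A real diagonal matrix $D$ of determinant one satisfies $De_2D^*=e_2$. Hence $f=Fe_2F^*$ is single-valued on $M$.

Next we compute the metric. From \eqref{ODE} and $\varphi=\theta\,dz/c^2$, we obtain
\[
F^{-1}dF=\varphi\begin{pmatrix}-\rho_2\\ \rho_1\end{pmatrix}(\rho_1,\ \rho_2)
=\theta\begin{pmatrix}-u_2\\ u_1\end{pmatrix}(u_1,\ u_2)\,dz .
\]
With $U={}^t(-u_2,u_1)$, this gives
\[
F^{-1}\,df\,(F^*)^{-1}=i\theta\bigl(U\,{}^tU\,dz-\overline U\,{}^t\overline U\,d\bar z\bigr).
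\]
Taking determinants, we find
\[
ds^2=4\theta^2\bigl(\im(\bar u_1u_2)\bigr)^2|dz|^2 .
\]
The function $\bar u_1u_2$ is $\Lambda$-periodic, because the multipliers in \eqref{mult} are real. So it suffices to examine the end $z=0$. There $zu_1$ and $zu_2$ are holomorphic, with values $-\kappa\sigma(a)$ and $i\kappa\sigma(a)$. Thus $|z|^2\im(\bar u_1u_2)$ is smooth near $0$, with value $-|\kappa\sigma(a)|^2\ne0$. Consequently,
\begin{equation}\label{endmetric}
ds^2=e^{2\psi}|z|^{-4}|dz|^2
\end{equation}
near $0$, for a function $\psi$ which is smooth across $0$.

It follows that $f$ is a CMC-$1$ face, its singular set is compact, and $ds^2$ is complete at each end. Let $T$ be $|dz|^2$ times a nonnegative cutoff function which is positive on the singular set. Then $ds^2+T$ is a complete Riemannian metric.

Finally, $G=s$ omits exactly three values and has no branch points in $M$. We have $(\gamma,k,d)=(1,3,3)$. Hence $2+2/R=3$ and $d=\gamma-1+k$, so the ends are properly embedded.
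\end{proof}

\begin{remark}
The monodromy around each end of these faces is trivial, so the ends are elliptic. By \eqref{endmetric}, the total curvature is finite near the ends, so the faces are of finite type in the sense of \cite{Fu}. They are therefore counterexamples to \cite[Theorem~1\,(3)]{AJ}, which asserts $D_G\le2$ for this class.
\end{remark}

\begin{corollary}\label{facecor}
The maximal number of exceptional values of the hyperbolic Gauss map of a non-flat complete CMC-$1$ face of genus $\gamma$ is two if $\gamma=0$, and three if $\gamma\ge1$.
\end{corollary}
\begin{proof}
Let $\gamma=0$. If some end is not regular, then $D_G\le2$ by Picard's theorem. Otherwise $d\ge k-1$, and \eqref{Kaw} gives $D_G<3$. The elliptic catenoid \cite[Example~5.4]{Fu} has $D_G=2$.

Let $\gamma\ge1$. We have $D_G\le3$ by \cite[Corollary~3.6]{Ka}. Take a cyclic covering of $E$ of degree $\gamma$ which is totally branched over two of the three ends and unbranched elsewhere. By the Riemann--Hurwitz formula, it has genus $\gamma$. Its composition with a face of Theorem~\ref{face} is a complete CMC-$1$ face with $D_G=3$.
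\end{proof}

\end{document}
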